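\documentclass{article}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}

\title{Deciding tightness: an efficient algorithm for $4$-manifolds and hardness for $3$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A connected simplicial complex is tight if the homology of each of its induced
subcomplexes injects into the homology of the whole complex. Polynomial time
tests for this property are known for closed manifolds of dimension at most
three. In dimension four, the best known algorithm is fixed parameter tractable
in the treewidth of the vertex links.

We show that tightness of a closed combinatorial $4$-manifold on $n$ vertices
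can be decided in $O(n^4)$ time, over any field and with no assumption on the
links. More generally, we decide within this time whether an arbitrary
simplicial complex is tight in homological degree one. We also prove that the
corresponding problem is coNP-complete in every higher degree. In particular,
tightness of $d$-dimensional complexes is decidable in polynomial time for
$d\leq 2$ and is coNP-complete for every $d\geq 3$.
\end{abstract}

\bigskip
\noindent
{\bf 1998 ACM Subject Classification}: F.2.2, G.2.1

\section{Introduction}

A half space meets a convex body in a convex set, and so cutting a convex body
never creates homology. {\em Tightness} asks the same of a space with
non-trivial topology: every homology class of a piece cut off by a half space
must survive in the whole space. The notion goes back to
Alexandrov~\cite{Alexandrov}. It was carried over to polyhedra by
Banchoff~\cite{Banchoff} and to abstract simplicial complexes by
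K\"uhnel~\cite{Kuehnel}, where the pieces are the induced subcomplexes. Tight
triangulations of closed manifolds are conjectured to have the fewest possible
faces in each dimension~\cite{KL}. In the orientable case they are exactly the
triangulations whose face ring is Golod~\cite{IK}.

\medskip
A complex on $n$ vertices has $2^n$ induced subcomplexes, so the definition does
not provide an efficient test. Bagchi, Burton, Datta, Singh and
Spreer~\cite{BBDSS} proved that tightness of closed $3$-manifolds can
nevertheless be decided in polynomial time. Later, Bagchi, Datta and
Spreer~\cite{BDS17} showed that a closed $3$-manifold is $\F$-tight exactly when
it is $\F$-orientable, $2$-neighbourly and stacked. Both results rest on a
classification of the $2$-spheres which can occur as vertex links. For
$4$-manifolds, the algorithm of~\cite{BBDSS} takes time
$O(\operatorname{poly}(n)+f(w)\,n^6)$, where $w$ bounds the treewidth of the
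$1$-skeletons of the vertex links. Here $f$ grows at least exponentially, and
$w$ can be linear in $n$. There are numerical criteria for tightness in all
dimensions, in terms of the $\mu$-vector~\cite{BD} or of the homology of the
moment-angle complex~\cite{KSV}, but the quantities involved are again sums
over exponentially many subcomplexes.

\medskip
In Section~\ref{sec:poly} we extend the polynomial time result of~\cite{BBDSS}
to dimension four, and thus remove the parameter $w$.

\begin{theorem}
	\label{thm:four}
	For any field $\F$, one can decide in $O(n^4)$ time whether a given closed
	combinatorial manifold of dimension at most four with $n$ vertices is
	$\F$-tight.
\end{theorem}

By duality, the only difficulty lies in homological degree one. We solve this
part of the problem for all simplicial complexes.

\begin{theorem}
	\label{thm:one}
	Fix a field $\F$. Given the triangles of a simplicial complex with $n$
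	vertices, one can decide in $O(n^4)$ time whether it is $1$-tight with
	respect to $\F$. Moreover, $\F$-tightness can be decided in $O(n^4)$ time
	for complexes of dimension at most two, and in polynomial time for weak
	pseudomanifolds of dimension three.
\end{theorem}

In Section~\ref{sec:hard} we show that, for general complexes, neither the
degree nor the dimension can be raised unless $\mathrm{P}=\mathrm{NP}$. To our
knowledge this is the first hardness result for tightness.

\begin{theorem}
	\label{thm:hard}
	Fix a field $\F$. For each $d\geq 3$, it is coNP-complete to decide whether
	a pure $d$-dimensional simplicial complex is $\F$-tight. For each
	$k\geq 2$, it is coNP-complete to decide whether a simplicial complex is
	$k$-tight with respect to $\F$.
\end{theorem}

The complexes in our reduction are not manifolds. The complexity of deciding
tightness of closed manifolds of dimension five and higher remains open.

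\medskip
Our starting point is a theorem of Bagchi, Datta and Spreer~\cite{BDS16}: in a
tight complex, a vertex and an induced cycle in its link together span a closed
surface. There can be exponentially many such surfaces. In
Section~\ref{sec:links} we determine how they fit together. We prove that
cutting the graph of a link along cliques leaves only complete graphs and pieces
which come from a single surface by replacing vertices with simplices. Links
are also cut along cliques in~\cite{BBDSS,BDS16}, in order to compute the
$\mu$-vector. The shape of our argument follows decomposition theorems for
graphs without thetas, pyramids, prisms and certain wheels~\cite{BPV,CCKV}. The
new part is to show that tightness excludes these configurations, which we do
by counting triangles.

\section{Preliminaries}

\subsection{Complexes and combinatorial manifolds}

All simplicial complexes are finite and abstract. We write $V(C)$ for the vertex
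set of a complex $C$, $C[W]$ for the subcomplex induced by $W\subseteq V(C)$, and
$\lk_C(v)$ for the link of a vertex $v$. For a chain $z$, the set $V(z)$ consists
of the vertices of the faces with non-zero coefficient in $z$. We abbreviate
$X\cup\{y\}$ to $X+y$ and $X\setminus\{x\}$ to $X-x$.

A complex is {\em $k$-neighbourly} if any $k$ vertices form a face, and
{\em pure} if all its maximal faces, or {\em facets}, have the same dimension. A
{\em weak pseudomanifold} is a pure complex in which no face of codimension one
lies in more than two facets. A {\em closed combinatorial $d$-manifold} is a
complex whose vertex links are PL $(d-1)$-spheres. If such a manifold $M$ is
connected, it is {\em $\F$-orientable} when $H_d(M;\F)\neq 0$, that is, when $M$
is orientable or $\F$ has characteristic two.

\subsection{Tightness}

Throughout, $\F$ is a fixed field, and chains and homology have coefficients in
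$\F$ unless stated otherwise.

\begin{definition}[Tightness \cite{Kuehnel}]
	A complex $C$ is {\em $k$-tight} if the map $H_k(C[W])\to H_k(C)$ is
	injective for every $W\subseteq V(C)$. It is {\em $\F$-tight} if it is
	connected and $k$-tight for all $k$.
\end{definition}

Note that $k$-tightness refers to the single degree $k$. It says that if
$c$ is a $(k+1)$-chain with $V(\partial c)\subseteq W$, then some $(k+1)$-chain
of $C[W]$ has the same boundary as $c$. Hence it depends only on the
$(k+1)$-dimensional faces, and it holds whenever $k\geq\dim C$. A connected
complex is $0$-tight exactly when it is $2$-neighbourly. All of these conditions
can be tested over the prime field of $\F$.

\begin{theorem}[Bagchi, Datta \cite{BD}]
	\label{thm:bd}
	A closed combinatorial manifold of dimension at most four is $\F$-tight
	exactly when it is $2$-neighbourly, $\F$-orientable and $1$-tight.
\end{theorem}

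This form of the result combines \cite[Theorem 4]{BBDSS} with
\cite[Lemma 2.5]{BDS16}. The reason behind it is Lefschetz duality, by which an
$\F$-orientable closed $d$-manifold is $k$-tight if and only if it is
$(d-1-k)$-tight. We also need the following standard reformulation.

\begin{lemma}
	\label{lem:local}
	Let $k\geq 1$. A complex $C$ is $k$-tight if and only if, for every vertex
	$v$, every $k$-cycle $z$ of $\lk_C(v)$ is a boundary in $C[V(z)]$.
\end{lemma}

\begin{proof}
	The condition is necessary because $z$ bounds the cone $v*z$ in $C$.
	Conversely, let $v\notin W$. The complex $C[W+v]$ arises from $C[W]$ by
	attaching a cone over $\lk_C(v)[W]$. By the Mayer--Vietoris sequence, the
	kernel of $H_k(C[W])\to H_k(C[W+v])$ is the image of $H_k(\lk_C(v)[W])$,
	which is zero by assumption. Now add the vertices outside $W$ one at a time.
\end{proof}

\subsection{Blow-ups}

Let $P$ be a complex and let $\pi\colon \widehat V\to V(P)$ be a surjection. The
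complex $\{\sigma\subseteq\widehat V \mid \pi(\sigma)\in P\}$ is called a
{\em blow-up} of $P$, and the fibres of $\pi$ are its {\em classes}. The next
lemma is a simple case of the Vietoris--Begle theorem.

\begin{lemma}
	\label{lem:fibre}
	Let $\pi\colon C\to P$ be a simplicial map. Suppose that for each non-empty
	face $\rho\in P$ there are non-empty sets $E_y\subseteq\pi^{-1}(y)$,
	$y\in\rho$, which may depend on $\rho$, such that the faces of $C$ with
	image $\rho$ are exactly the subsets of $\bigcup_{y\in\rho}E_y$ which meet
	every $E_y$. Then $\pi$ induces an isomorphism in homology.
\end{lemma}

\begin{proof}
	Build $P$ one face at a time, in order of dimension, and build $C$ from the
	preimages. When $\rho$ is added, the relative chain complex upstairs is, up
	to signs and a shift by $\dim\rho$, the tensor product of the chain
	complexes of the simplices $E_y$. Its homology is one-dimensional, generated
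	by any face with one vertex in each $E_y$. This face is mapped to
	$\pm\rho$, and the five lemma completes the induction.
\end{proof}

Applying the lemma to all induced subcomplexes, we see that a blow-up of $P$ is
$k$-tight if and only if $P$ is.

\subsection{Clique cutsets}

A {\em hole} in a graph is an induced cycle of length at least four. A
{\em clique cutset} is a possibly empty clique whose removal leaves a
disconnected graph. A {\em wheel} consists of a hole, its {\em rim}, and a
further vertex adjacent to the whole rim, its {\em hub}. Splitting cycles along
chords shows that the induced cycles, including those of length three, span the
cycle space of a graph over any field.

\begin{lemma}[Dirac \cite{Dirac}]
	\label{lem:dirac}
	A graph with no hole and no clique cutset is complete.
\end{lemma}

A graph with a clique cutset is the union of two proper induced subgraphs which
meet in this clique. Splitting repeatedly in this way, until no piece has a
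clique cutset, gives a {\em clique cutset decomposition}. The vertex sets of the
final pieces are its {\em atoms}. By induction on the number of splittings,
every hole lies in an atom, and every pair of non-adjacent vertices lies in at
most one atom.

\begin{lemma}[Tarjan \cite{Tarjan}]
	\label{lem:tarjan}
	For a graph with $n$ vertices, a clique cutset decomposition with at most
	$n$ atoms can be computed in $O(n^3)$ time.
\end{lemma}

\section{Vertex links of $1$-tight complexes}
\label{sec:links}

Since $1$-tightness depends only on the triangles, in this section $C$ is a
complex of dimension at most two. For a vertex $v$, let $G_v$ be the graph on
$V(C)-v$ in which $xy$ is an edge whenever $vxy$ is a triangle of $C$. We write
$G_v[X]$ for its subgraph induced by $X-v$.

The necessity in the following lemma is \cite[Theorem 3.5]{BDS16}, where it is
stated for tight complexes. We include a proof which uses only $1$-tightness.

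\begin{lemma}[cf.\ Bagchi, Datta, Spreer \cite{BDS16}]
	\label{lem:surface}
	The complex $C$ is $1$-tight if and only if the following holds: whenever
	$v\in X\subseteq V(C)$ and $G_v[X]$ is a cycle, $C[X]$ is a $2$-neighbourly
	$\F$-orientable closed surface.
\end{lemma}

\begin{proof}
	For a $2$-cycle $\gamma$ and a vertex $u$, write the part of $\gamma$ which
	involves $u$ as $u*\gamma_u$. Then $\gamma_u$ is a $1$-cycle of $G_u$. A
	$1$-cycle $z$ of $G_u$ bounds in $C[V(z)]$ if and only if $z=\gamma_u$ for
	a $2$-cycle $\gamma$ of $C[V(z)+u]$. By Lemma~\ref{lem:local}, $C$ is
	$1$-tight if and only if this holds for all $u$ and $z$, and it is enough
	to consider induced cycles $z$. If the condition of the lemma holds, we can
	take $\gamma$ to be a fundamental cycle of the surface.

	Conversely, let $C$ be $1$-tight and let $G_v[X]$ be a cycle. Then $C[X]$
	carries a $2$-cycle $\gamma$ which involves $v$. For any such $2$-cycle,
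	$\gamma_v$ is a non-zero multiple of the cycle $G_v[X]$, and so
	$V(\gamma)=X$. Let $u\in X-v$. Then $\gamma_u$ involves $v$, so some induced
	cycle $Z$ of $G_u[X]$ passes through $v$. There is a $2$-cycle $\gamma'$ of
	$C[V(Z)+u]$ with $\gamma'_u=Z$. It involves $v$, and hence $V(Z)+u=X$. Thus
	$G_u[X]=Z$ is a cycle for every $u\in X$. It follows that $C[X]$ is a
	$2$-neighbourly closed surface, which is $\F$-orientable as $\gamma\neq0$.
\end{proof}

This does not yet give an efficient test. For example, doubling every vertex of
a tight surface with $t\geq 6$ vertices gives a tight blow-up with $2^{t-1}$
holes in each link.

\medskip
For the rest of the section, assume that $C$ is $1$-tight. We use three
consequences of Lemma~\ref{lem:surface}.
\begin{enumerate}[(S1)]
	\item If $G_x[X]$ is a cycle for one $x\in X$, then it is a cycle for all
	$x\in X$.
	\item If four vertices span three triangles, then they span all four.
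	\item No $G_x$ has a hole of length four.
\end{enumerate}
Here (S2) is the case $|X|=4$ of (S1), and (S3) holds because a $2$-neighbourly
closed surface on five vertices would have $20/3$ triangles.

\begin{definition}
	A set $X$ of vertices is a {\em surface set} if $Z_x:=G_x[X]$ is a hole for
	some, and hence every, $x\in X$. By (S3) we then have $|X|\geq 6$. A vertex
	$y\notin X$ is {\em loose} for $X$ if every component of $G_y[X]$ is a
	complete graph. It is a {\em twin} of $x\in X$ if $G_y[X]$ is the wheel
	with hub $x$ and rim $Z_x$.
\end{definition}

Let $X$ be a surface set, $x\in X$ and $y\notin X$. The neighbours of $x$ in
$G_y[X]$ form the same set $N$ as the neighbours of $y$ in $G_x$ which lie on
$Z_x$. By (S2),
\begin{equation}
	\label{eq:nbhd}
	G_y[N]=Z_x[N].
\end{equation}
So if $y$ is loose, then $N$ is a clique of $Z_x$. If $y$ is a twin of $x$, then
$N$ is all of $Z_x$. If $y$ is a twin of $p\neq x$, then $N$ consists of $p$ and
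its two neighbours on $Z_x$.

\begin{lemma}
	\label{lem:twin}
	Every vertex $y$ outside a surface set $X$ is loose or a twin.
\end{lemma}

\begin{proof}
	Let $H=G_y[X]$ and $t=|X|$. If some $x$ is adjacent in $H$ to all other
	vertices, then $y$ is a twin of $x$ by \eqref{eq:nbhd}. Assume, for a
	contradiction, that $H$ has no such {\em dominating} vertex and that $y$ is
	not loose.

	\medskip
	{\bf Step 1}: {\em The induced cycles of $H$.}
	Call $x\in X$ {\em split} if its neighbourhood in $H$ is not a clique. As
	$y$ is not loose, a split vertex exists. By \eqref{eq:nbhd}, the neighbours
	of a split vertex $x$ cut $Z_x$ into at least two arcs, each of which is an
	induced path. Adding $y$ to these arcs gives exactly the induced cycles of
	$G_x[X+y]$ through $y$. Applying (S1) to $A+y$, we obtain:
	\begin{quote}
		$(*)$ If $x\in A\subseteq X$ and $x$ is split, then $H[A]$ is a cycle if
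		and only if $A-x$ is the vertex set of one of these arcs.
	\end{quote}
	In particular, every non-neighbour of a split vertex lies on a hole of $H$,
	and is therefore split as well. Since there is no dominating vertex, $H$
	has a hole. If a vertex $w$ were adjacent to the whole of this hole, then
	the hole would equal $Z_w$ by \eqref{eq:nbhd}, and $w$ would be dominating.
	So every vertex has a non-neighbour on the hole, and all vertices are split.

	\medskip
	{\bf Step 2}: {\em If $H[A]$ is a cycle, then $|A|\leq t/2$.}
	This is clear for $|A|=3$, so let $H[A]$ be a hole. Then $C[A+y]$ is a
	$2$-neighbourly closed surface. Each edge of $H[A]$ lies in one triangle of
	$C[A]$, and each other pair in $A$ lies in two. Hence $Q=X\setminus A$ is
	non-empty, and exactly $|A|$ triangles of the surface $C[X]$ have two
	vertices in $A$ and one in $Q$.

	Each of the $|A||Q|$ edges between $A$ and $Q$ lies in two triangles of
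	$C[X]$, and each triangle meeting both sets has two such edges. So
	$|A||Q|$ triangles meet both sets. At most $2\binom{|Q|}{2}$ of them have
	two vertices in $Q$, which gives
	$$ |A|\,(|Q|-1)\leq |Q|\,(|Q|-1). $$
	It remains to exclude $Q=\{q\}$. In this case let $a\in A$, and let $a',a''$
	be its neighbours on $H[A]$. In $G_a$, both $q$ and $y$ are adjacent to $a'$
	and $a''$. The vertices $a',a''$ are the two neighbours of $q$ on $Z_a$, so
	they are not adjacent in $G_a$. By (S3), $qy$ is an edge of $G_a$, that is,
	$qa$ is an edge of $H$. Thus $q$ is dominating, contrary to our assumption.

	\medskip
	{\bf Step 3}: {\em Counting.}
	Let $H$ have $e$ edges and $f$ induced cycles. By $(*)$, each edge lies in
	exactly two induced cycles. So the induced cycles sum to zero over $\F_2$.
	They span the cycle space, which has dimension at least $e-t+1$, and hence
	$f\geq e-t+2$. Summing over the vertex sets $A$ of the induced cycles, we get
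	$$ \sum_A(|A|-2)=2e-2f\leq 2t-4. $$
	On the other hand, the lengths of the arcs of $Z_x$ add up to $t-1$, so
	$(*)$ gives $\sum_{A\ni x}(|A|-2)=t-1$ for each $x$. Together with Step 2,
	$$ t(t-1)=\sum_A|A|\,(|A|-2)\leq \frac t2\,(2t-4)=t(t-2), $$
	which is a contradiction.
\end{proof}

For a surface set $X$ and $x\in X$, let the {\em class} $T_x$ consist of $x$ and
its twins. The classes are disjoint because a wheel has only one hub. Let
$\widehat X$ be their union. A {\em transversal} is a set consisting of one
vertex from each class.

\begin{lemma}
	\label{lem:blowup}
	Every transversal is a surface set with the same classes as $X$. The complex
	$C[\widehat X]$ is the $2$-skeleton of the blow-up of $C[X]$ with classes
	$T_x$.
\end{lemma}

\begin{proof}
	Let $y$ be a twin of $x$ and let $X'=X-x+y$. Replacing $x$ by $y$ is an
	isomorphism from $C[X]$ to $C[X']$, so $X'$ is a surface set. Let
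	$w\in T_p\setminus X'$. If $p=x$, then $G_w[X-x]$ is the hole $Z_x$. If
	$p\neq x$, then $G_w[X-x]$ is a wheel with one rim vertex removed, in which
	$p$ has degree at least four. In both cases $w$ is not loose for $X'$, so
	$G_w[X']$ is a wheel by Lemma~\ref{lem:twin}. Its hub must be $y$ in the
	first case and $p$ in the second. Thus each class of $X$ is contained in the
	corresponding class of $X'$. In particular $x$ is a twin of $y$ for $X'$,
	and by symmetry the classes are equal.

	Repeating this step proves the first claim. It also shows that three
	vertices from three different classes form a triangle exactly when their
	representatives in $X$ do. Next let $y,y'$ lie in one class and $p$ in
	another. For a transversal through $y$ and $p$, the vertex $y'$ is a twin
	of $y$, so $yy'p$ is a triangle. Finally, three vertices of one class form
	a triangle by (S2), applied with a fourth vertex from another class.
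\end{proof}

The next lemma extends the behaviour of a single loose vertex to connected sets
of loose vertices.

\begin{lemma}
	\label{lem:attach}
	Let $X$ be a surface set, $v\in X$, and let
	$R\subseteq V(C)\setminus\widehat X$ be such that $G_v[R]$ is connected.
	Then the vertices of $Z_v$ which are adjacent in $G_v$ to some vertex of $R$
	form a clique.
\end{lemma}

\begin{proof}
	Keeping $X$ fixed, choose a counterexample $(v,R)$ with $s=|R|$ as small as
	possible. Then $G_v[R]$ is a path $r_1,\ldots,r_s$. Its vertices are loose
	by Lemma~\ref{lem:twin}, so $s\geq 2$. Let $N'$ and $N''$ be the sets of
	neighbours on $Z_v$ of $R-r_s$ and of $R-r_1$, respectively. By minimality
	each is a clique of $Z_v$, while their union is not. In particular, each is
	a single vertex or an edge.

	\medskip
	{\bf Case 1}: $N'\cap N''\neq\emptyset$. Then $N'=\{a,c\}$ and
	$N''=\{c,b\}$ for consecutive vertices $a,c,b$ of $Z_v$. The only neighbour
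	of $a$ in $R$ is $r_1$, and the only neighbour of $b$ in $R$ is $r_s$.
	Replacing $c$ by the path $R$ therefore turns $Z_v$ into another hole $Z'$,
	and $(X-c)\cup R$ is a surface set. The neighbours of $c$ on $Z'$ include
	$a$ and $b$, which have distance at least three on $Z'$, but do not include
	the other vertices of $Z_v-c$. So $c$ is neither loose nor a twin for this
	surface set, contradicting Lemma~\ref{lem:twin}.

	\medskip
	{\bf Case 2}: $N'\cap N''=\emptyset$. Then $r_2,\ldots,r_{s-1}$ have no
	neighbours on $Z_v$, and the neighbours of $r_1$ and $r_s$ on $Z_v$ are
	$N'$ and $N''$. Apart from any edges inside $N'$ and $N''$, the hole $Z_v$
	consists of two paths $P_1,P_2$ from $N'$ to $N''$. Each of them forms a
	hole together with $R$. Put
	$$ K=(V(P_1)\cap V(P_2))+v,\quad A_1=V(P_1)\setminus K,\quad
	A_2=V(P_2)\setminus K,\quad A_3=R. $$
	These sets are disjoint, and $A_1,A_2$ are non-empty because $N'\cup N''$
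	is not a clique. For $i\neq j$, the set $X_{ij}=K\cup A_i\cup A_j$ is a
	surface set, and $X_{12}=X$.

	Let $\{i,j,k\}=\{1,2,3\}$. The only possible $3$-cycles of the graph
	$G_v[X\cup R]$ are $N'+r_1$ and $N''+r_s$, and these are disjoint. If a
	vertex of $A_j$ were a twin for $X_{ik}$, it would lie in two $3$-cycles of
	this graph. Hence all vertices of $A_j$ are loose for $X_{ik}$. We claim:
	\begin{quote}
		$(**)$ For $x\in A_i$ and $y\in A_j$, one of the two triangles of
		$C[X_{ij}]$ on the edge $xy$ has its third vertex in $A_i$, and the other
		has its third vertex in $A_j$.
	\end{quote}
	Indeed, let $p,p'$ be the third vertices. If neither lies in $A_j$, then
	$p,x,p'$ is a path in $G_y[X_{ik}]$. As $y$ is loose for $X_{ik}$, these
	vertices form a $3$-cycle, which is impossible in the hole $G_y[X_{ij}]$.
	So one of $p,p'$ lies in $A_j$, and by symmetry one lies in $A_i$.

	Now take $y\in A_j$. By $(**)$, every vertex of $A_i$ has exactly one
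	neighbour from $A_i$ on the hole $G_y[X_{ij}]$. Removing $A_i$ from this
	hole thus leaves $|A_i|/2$ paths. What is left is the graph
	$G_y[K\cup A_j]$, which is also obtained by removing $A_k$ from
	$G_y[X_{jk}]$. Hence $|A_i|=|A_k|$, and so $|A_1|=|A_2|=|A_3|=s$.

	Finally, take $y\in A_2$. By $(**)$, the hole $G_y[X_{23}]$ has four
	consecutive vertices $p,r,r',p'$ with $r,r'\in R$ and $p,p'\in A_2$. By
	(S3), $p$ and $p'$ are not adjacent in $G_y$. So $(y,\{r,r'\})$ is also a
	counterexample for $X$, and minimality gives $s=2$. But then $A_1\cup A_2$
	has four vertices, and by $(**)$ it spans four triangles. This puts a
	$3$-cycle into the hole $Z_y$, a contradiction.
\end{proof}

\begin{theorem}
	\label{thm:structure}
	Let $C$ be a $1$-tight complex of dimension at most two, let $v$ be a
	vertex, and let $A\subseteq V(C)-v$. Suppose that $G_v[A]$ is not complete
	and has no clique cutset. Then $C[A+v]$ is the $2$-skeleton of a blow-up of
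	a $2$-neighbourly $\F$-orientable closed surface with at least six vertices.
\end{theorem}

\begin{proof}
	By Lemma~\ref{lem:dirac}, $G_v[A]$ has a hole $Z$, and $X=V(Z)+v$ is a
	surface set. By Lemmas~\ref{lem:surface} and~\ref{lem:blowup} it suffices
	to show that $A\subseteq\widehat X$.

	Suppose not. Let $R$ be the vertex set of a component of
	$G_v[A\setminus\widehat X]$, and let $N\subseteq A\cap\widehat X$ be the set
	of its neighbours in $G_v[A]$ outside $R$. By Lemma~\ref{lem:blowup}, any two
	non-adjacent vertices of $G_v[\widehat X]$ lie in different classes, both
	different from $T_v$. So they lie in a common transversal with $v$.
	Lemma~\ref{lem:attach}, applied to this transversal, shows that they cannot
	both belong to $N$. Hence $N$ is a clique. It separates $R$ from the
	non-empty set $V(Z)\setminus N$, and so is a clique cutset of $G_v[A]$.
\end{proof}

\section{A polynomial time procedure to decide tightness in dimension four}
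\label{sec:poly}

This section contains the proofs of Theorems~\ref{thm:four} and~\ref{thm:one}.
We first describe the test for $1$-tightness. We pass to the $2$-skeleton $C$ of
the input and store its triangles in an $n\times n\times n$ table.

\begin{enumerate}
	\item Reject if some four vertices span exactly three triangles.
	\item For each vertex $v$, compute a clique cutset decomposition of $G_v$.
	\item For each $v$, and each atom $A$ of $G_v$ which is not a clique:
	\begin{enumerate}
		\item Set aside the vertices adjacent to all others in $G_v[A]$. Divide
		the remaining vertices into {\em groups} with equal closed
		neighbourhoods in $G_v[A]$, and let $Z$ consist of one representative
		of each group.
		\item Reject unless $G_v[Z]$ is a hole.
		\item Reject unless $C[Z+v]$ is a $2$-neighbourly $\F$-orientable closed
		surface.
		\item Reject unless any three vertices from three different groups form
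		a triangle exactly when their representatives do.
	\end{enumerate}
	\item Accept.
\end{enumerate}

\subsection{Correctness of the algorithm}

Suppose that $C$ is $1$-tight. It passes Step 1 by (S2). In Step 3, the complex
$C[A+v]$ is the $2$-skeleton of a blow-up of a surface as in
Theorem~\ref{thm:structure}. So $G_v[A]$ is obtained from a hole by replacing
each vertex with a clique, and then adding the other vertices in the class of
$v$, which are adjacent to everything. Distinct vertices of a hole have
distinct closed neighbourhoods. Hence the groups are the classes which do not
contain $v$, and all tests succeed.

Conversely, suppose that the algorithm accepts. We verify the condition of
Lemma~\ref{lem:surface}. Let $Z'\subseteq V(C)-v$ be such that $G_v[Z']$ is a
cycle. If $|Z'|=3$, then $C[Z'+v]$ is the boundary of a tetrahedron by Step 1.
Otherwise $Z'$ lies in an atom $A$ which is not a clique. It contains no vertex
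that was set aside, and no two vertices of the same group. Adjacency between
vertices of different groups depends only on the groups. So passing to
representatives maps $G_v[Z']$ isomorphically onto a cycle in the hole $G_v[Z]$,
that is, onto $G_v[Z]$ itself. By Step 3(d) this map, with $v$ fixed, matches
the triangles of $C[Z'+v]$ with those of $C[Z+v]$. By Step 3(c), $C[Z'+v]$ is a
surface of the required kind.

\subsection{Running time}

Step 1 takes $O(n^4)$ time, and so does Step 2 by Lemma~\ref{lem:tarjan}. Fix $v$
and an atom $A$, and let $\nu(A)$ be the number of non-adjacent pairs in
$G_v[A]$. Steps 3(a) and 3(b) take $O(n^2)$ time, using radix sort on the closed
neighbourhoods. Once Step 3(b) has been passed, any three vertices from three
different groups include a non-adjacent pair. So there are at most $n\,\nu(A)$
such triples, and Steps 3(c) and 3(d) take $O(n^2+n\,\nu(A))$ time.

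The graph $G_v$ has at most $n$ atoms, and $\sum_A\nu(A)\leq n^2$ because no
non-adjacent pair lies in two atoms. Hence Step 3 takes $O(n^3)$ time for each
$v$, and the whole algorithm runs in $O(n^4)$ time.

\subsection{Manifolds and weak pseudomanifolds}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
	In a closed combinatorial $4$-manifold, each edge link is a $2$-sphere with
	fewer than $2n$ triangles. So the input has $O(n^3)$ facets, and the same
	bound holds in lower dimensions. In $O(n^3\log n)$ time we can list the
	triangles, test $2$-neighbourliness, find the pairs of adjacent facets and
	test orientability. By Theorem~\ref{thm:bd} it only remains to run the
	algorithm above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
	We have proved the first statement. A complex of dimension at most two is
	$\F$-tight if and only if it is $2$-neighbourly and $1$-tight.

	For a $3$-dimensional weak pseudomanifold $M$ we must also test
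	$2$-tightness. Each edge of $\lk_M(v)$ lies in at most two triangles of
	this link. Divide these triangles into components, joining two of them if
	they share an edge. Up to scalars, each component supports at most one
	non-zero $2$-cycle, and this cycle uses all triangles of the component.
	Every $2$-cycle $z$ of the link is a linear combination of those of these
	cycles whose vertices lie in $V(z)$. It therefore suffices to check the
	condition of Lemma~\ref{lem:local} for $O(n^2)$ cycles at each vertex. Each
	check is a linear system of polynomial size over the prime field.
\end{proof}

\begin{remark}
	The algorithm for Theorem~\ref{thm:four} takes for granted that its input
	is a manifold, and it computes no Betti numbers. The field enters only
	through the orientability tests. In particular, a closed $4$-manifold is
	tight with respect to some field if and only if it is $\F_2$-tight, so this
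	question is also decided in $O(n^4)$ time.
\end{remark}

\section{Hardness of deciding tightness for complexes of dimension three and higher}
\label{sec:hard}

We now prove Theorem~\ref{thm:hard} by a reduction from unsatisfiability. The
idea is to construct a $2$-cycle which passes through all variables and has one
filling for each clause. A truth assignment selects an induced subcomplex, and
the filling of a clause survives in this subcomplex exactly when the clause is
false. The main task is to ensure that there is no other obstruction to
tightness, and for this we need fillings of the following kind.

\begin{lemma}
	\label{lem:blocks}
	Given $m,\ell\geq 1$, one can construct in time polynomial in $m+\ell$ a set
	$Y$ with $|Y|\geq \ell$, a set $S$ of triangles covering $Y$, and pure
	$3$-dimensional complexes $B_1,\ldots,B_m$ on $Y$ with the following
	properties. Call a triangle {\em private} if it is not in $S$.
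	\begin{enumerate}[\rm (a)]
		\item Any two vertices of $Y$ lie in a common tetrahedron of $B_j$.
		\item A private triangle of $B_j$ lies in exactly two tetrahedra of
		$B_j$, and it belongs to no $B_i$ with $i\neq j$.
		\item Any two tetrahedra of $B_j$ containing a vertex $x$ are joined by
		a sequence of tetrahedra of $B_j$ in which consecutive members share a
		private triangle containing $x$.
		\item There is a $3$-chain $\beta_j$ with coefficient $\pm1$ on every
		tetrahedron of $B_j$ such that $z=\partial\beta_j$ does not depend on
		$j$. The triangles with non-zero coefficient in $z$ are those of $S$.
	\end{enumerate}
\end{lemma}

The next two subsections prove this lemma.

\subsection{The cross polytope gadget}

Let $Y$ be the field with $q=2^h$ elements, where $h$ is the least odd number
with $q>(600m)^2+\ell$. This field only labels the vertices and is unrelated to
$\F$. As $q$ is polynomially bounded, $Y$ can be constructed by exhaustive
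search. We view $Y$ as a vector space over $\F_2$, write $\langle\cdot\rangle$
for spans, and call a $2$-dimensional subspace a {\em plane}. The
{\em direction} of a triangle $\{x,x',x''\}\subseteq Y$ is the plane
$\langle x+x',x+x''\rangle$.

Let $a,b,c\in Y$ be linearly independent. A {\em gadget of type $(a,b,c)$} is
the boundary of a $4$-dimensional cross polytope whose vertex set is a coset of
$\langle a,b,c\rangle$ and whose antipodal pairs are the pairs with difference
$a+c$. Its faces are the subsets containing no antipodal pair. Hence the
directions of its triangles are among
\begin{equation}
	\label{eq:dirs}
	\langle a,b\rangle,\quad \langle b,c\rangle,\quad
	\langle a,b+c\rangle,\quad \langle a+b,c\rangle,
\end{equation}
the four planes of $\langle a,b,c\rangle$ which avoid $a+c$. The two cosets of
$\langle a,b\rangle$ in the gadget are tetrahedra, its {\em entrances}. The two
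cosets of $\langle b,c\rangle$ are its {\em exits}. Each vertex of the gadget
lies in one entrance and one exit.

Orient a coset of $\langle a,b\rangle$ as $[x,\,x+a,\,x+b,\,x+a+b]$. This does not
depend on the choice of $x$ in the coset, as translations permute the four
entries evenly. Let $\Omega_{a,b}$ be the sum of all cosets of
$\langle a,b\rangle$ in $Y$, oriented in this way. The fundamental cycle of a
gadget is obtained from one oriented entrance by replacing entries with their
antipodes in all possible ways, with a factor $-1$ for each replacement.
Replacing all four entries gives the other entrance. Replacing the second and
fourth entries gives
$$ [x,\,x+c,\,x+b,\,x+b+c]=-[x,\,x+b,\,x+c,\,x+b+c], $$
and likewise for the other exit. So the fundamental cycles of all gadgets of
type $(a,b,c)$ add up to a cycle
\begin{equation}
	\label{eq:layer}
	\Omega_{a,b}-\Omega_{b,c}+\eta_{a,b,c},
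\end{equation}
where $\eta_{a,b,c}$ is a signed sum of all tetrahedra of these gadgets other
than the entrances and exits.

\subsection{Assembling the fillings}

Fix $u\in Y\setminus\{0,1\}$ and let $D_0=\langle u,1\rangle$. The multiplicative
group of $Y$ acts on planes. The action is free: a stabiliser acts freely on the
three non-zero vectors of its plane, and $3$ does not divide $q-1$ because $h$
is odd.

If $\alpha\notin D_0$ is a primitive element of $Y$, then $(u,1,\alpha)$ and
$(1,\alpha,\alpha^2)$ are linearly independent triples. We associate with
$\alpha$ the five planes
\begin{equation}
	\label{eq:five}
	\langle 1,\alpha\rangle,\quad \langle u,1+\alpha\rangle,\quad
	\langle u+1,\alpha\rangle,\quad \langle 1,\alpha+\alpha^2\rangle,\quad
	\langle 1+\alpha,\alpha^2\rangle .
\end{equation}

\begin{lemma}
	\label{lem:alpha}
	In polynomial time one can find primitive elements
	$\alpha_1,\ldots,\alpha_m\notin D_0$ such that $D_0$ and the $5m$
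	associated planes lie in pairwise different orbits.
\end{lemma}

\begin{proof}
	We choose the elements one at a time, and bound the number of values excluded
	at each step. Each plane in \eqref{eq:five} is
	$\langle f(\alpha),g(\alpha)\rangle$ for coprime polynomials $f,g\in Y[t]$
	with $\deg f<\deg g\leq2$. If it is a multiple of a plane $D$, then
	$f(\alpha)y=g(\alpha)x$ for one of the six ordered bases $(x,y)$ of $D$. For
	fixed $x,y$ this equation has at most two solutions. So each of the at most
	$5m$ earlier planes excludes at most $5\cdot6\cdot2=60$ values.

	Similarly, if two of the planes \eqref{eq:five} lie in the same orbit, then
	$\alpha$ is a root of $fy-gx$, where $(f,g)$ is the first pair of
	polynomials and $(x,y)$ is an ordered basis of the $\F_2$-span of the
	second. This polynomial has degree at most four. If it were zero, then by
	coprimality the two spans would differ by a constant factor. However, the
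	non-zero members of the five spans are
	\begin{gather*}
		\{1,t,t+1\},\quad \{u,t+1,t+u+1\},\quad \{u+1,t,t+u+1\},\\
		\{1,t^2+t,t^2+t+1\},\quad \{t+1,t^2,t^2+t+1\}.
	\end{gather*}
	These sets are distinct and their non-constant members are monic, so no two
	are proportional. This excludes at most $10\cdot6\cdot4=240$ values.

	Including the elements of $D_0$, at most $300m+244<600m$ values are
	excluded. As $q-1$ is odd, there are $\varphi(q-1)\geq\sqrt{q-1}\geq600m$
	primitive elements, and exhaustive search finds a suitable one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
	Let $S$ be the set of all triangles with direction $D_0$. Fix $j$, write
	$\alpha=\alpha_j$, and put $e_0=u$ and $e_i=\alpha^{i-1}$ for $i\geq1$. Let
	$D_i=\langle e_i,e_{i+1}\rangle$. For $1\leq i\leq q-1$, {\em layer $i$}
	consists of all gadgets of type $(e_{i-1},e_i,e_{i+1})$. Their vertex sets
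	partition $Y$, their entrances are the cosets of $D_{i-1}$, and their exits
	are the cosets of $D_i$. Discard all entrances, and all exits except those
	of the last layer. Let $B_j$ be the complex generated by the remaining
	tetrahedra of all layers.

	For layer $1$, the directions \eqref{eq:dirs} are $D_0$ and the first three
	planes in \eqref{eq:five}. For layer $i\geq2$, they are
	$$ D_{i-1},\quad D_i=\alpha^{i-1}\langle 1,\alpha\rangle,\quad
	\alpha^{i-2}\langle 1,\alpha+\alpha^2\rangle,\quad
	\alpha^{i-2}\langle 1+\alpha,\alpha^2\rangle . $$
	By Lemma~\ref{lem:alpha}, freeness of the action and primitivity of
	$\alpha$, the only repetitions among these planes are that layers $i$ and
	$i+1$ share $D_i$. Likewise, only $D_0$ occurs for more than one $j$. A
	tetrahedron whose triangles all have direction $D_i$ is a coset of $D_i$, so
	each tetrahedron of $B_j$ comes from a unique gadget.

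	(a) For distinct $x,y\in Y$ we have $x+y=e_i$ for some $1\leq i\leq q-1$.
	Then $xy$ is an edge of a gadget in layer $i$. It lies in four tetrahedra of
	this gadget, of which at most two are discarded.

	(b) A triangle with direction $D_i$, $1\leq i\leq q-2$, lies in one gadget of
	layer $i$ and one of layer $i+1$. In each of them it lies in one discarded
	and one remaining tetrahedron. Any other private triangle of $B_j$ lies in a
	single gadget, and both of its tetrahedra there remain. The direction of a
	private triangle determines $j$.

	(c) In each layer, $x$ lies in one gadget, and its link there is an
	octahedron. So the adjacency graph of the tetrahedra around $x$ in this
	gadget is the graph of the cube. It stays connected when at most two
	tetrahedra are discarded. The remaining adjacencies use private triangles,
	because a triangle of $S$ in a gadget lies in an entrance. Finally, any
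	triangle through $x$ with direction $D_i$, $1\leq i\leq q-2$, connects
	layers $i$ and $i+1$.

	(d) Add the cycles \eqref{eq:layer} over all layers. The sum telescopes to
	$\Omega_{u,1}+\beta_j$, where $\beta_j$ has coefficient $\pm1$ on each
	tetrahedron of $B_j$. Hence $\partial\beta_j=-\partial\Omega_{u,1}$, which
	has support $S$ and does not depend on $j$.
\end{proof}

The reduction uses these complexes through the following property.

\begin{lemma}
	\label{lem:rigid}
	Let $c$ be a $3$-chain of $B_j$ and let $U\subseteq Y$. If all private
	triangles occurring in $\partial c$ are contained in $U$, then
	$c=\lambda\beta_j+c'$ for some $\lambda\in\F$ and some chain $c'$ of
	$B_j[U]$.
\end{lemma}

\begin{proof}
	Orient the tetrahedra so that all coefficients of $\beta_j$ equal $1$. By (b)
	and (d), the coefficient of a private triangle in $\partial c$ is, up to
	sign, the difference of the coefficients of its two tetrahedra in $c$. By
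	(c), for each $x\notin U$ the chain $c$ is constant on the tetrahedra
	containing $x$. By (a), this constant $\lambda$ does not depend on $x$.
\end{proof}

\subsection{The reduction}

Let $\Phi$ be a formula in conjunctive normal form with $m$ clauses and $\ell$
variables, in which no clause contains both a variable and its negation. Apply
Lemma~\ref{lem:blocks}. After adding unused variables, we may take $Y$ to be the
set of variables. Let $V=Y\times\{0,1\}$, with projection $\pi\colon V\to Y$, and
put
$$ V_j=\{(y,\varepsilon)\in V \mid \text{setting $y=\varepsilon$ makes no literal
of clause $j$ true}\}. $$
Then $\pi(V_j)=Y$. We identify a truth assignment with its graph in $V$. It
falsifies clause $j$ if and only if it is contained in $V_j$.

Let $B_0$ consist of the complete graph on $Y$ and the triangles of $S$. Define
the simplicial complex
$$ L=\{\sigma\subseteq V\mid\pi(\sigma)\in B_0\}\ \cup\
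\bigcup_{j=1}^m\{\sigma\subseteq V_j\mid\pi(\sigma)\in B_j\}. $$
Finally, let $C_\Phi$ consist of the tetrahedra of $L$ and all subsets of $V$ with
at most three elements. This $3$-dimensional complex can be constructed in
polynomial time, and it does not depend on $\F$.

\subsection{Correctness of the reduction}

\begin{lemma}
	\label{lem:reduction}
	The complex $C_\Phi$ is $k$-tight for all $k\neq2$. It is $2$-tight if and
	only if $\Phi$ is unsatisfiable.
\end{lemma}

\begin{proof}
	The first claim holds because $C_\Phi$ is $3$-dimensional and all its
	non-empty induced subcomplexes are connected and simply connected. For the
	second claim we may replace $C_\Phi$ by $L$, which has the same tetrahedra.

	For $W\subseteq V$, put $U_0=\pi(W)$ and $U_j=\pi(W\cap V_j)$ for $j\geq1$.
	Then $\pi$ maps $L[W]$ onto
	$$ P_W=B_0[U_0]\cup B_1[U_1]\cup\dots\cup B_m[U_m]. $$
	Lemma~\ref{lem:fibre} applies to this map. For a face $\rho$ in $B_0$, take
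	$E_y=W\cap\pi^{-1}(y)$. Any other face of $P_W$ is a private triangle or a
	tetrahedron with a private triangle, so by (b) it lies in a unique $B_j$.
	For such a face take $E_y=W\cap V_j\cap\pi^{-1}(y)$. The resulting
	isomorphisms commute with inclusions. Hence $L$ is $2$-tight if and only if
	$H_2(P_W)\to H_2(P_V)$ is injective for every $W$.

	\medskip
	{\bf Case 1}: $\Phi$ is satisfiable. Let $W$ be a satisfying assignment.
	Then $U_0=Y$, and $U_j\neq Y$ for all $j\geq1$. The cycle $z$ lies in $P_W$
	and bounds $\beta_1$ in $P_V$. Suppose that $z=\partial(c_1+\dots+c_m)$,
	where $c_j$ is a chain of $B_j[U_j]$. By (b), no private triangle occurs in
	any $\partial c_j$. Lemma~\ref{lem:rigid} with $U=\emptyset$ gives
	$c_j=\lambda_j\beta_j$, and $\lambda_j=0$ because $V(\beta_j)=Y\neq U_j$.
	This contradicts $z\neq0$. So $z$ does not bound in $P_W$, and $L$ is not
	$2$-tight.

	\medskip
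	{\bf Case 2}: $\Phi$ is unsatisfiable. Let $W\subseteq V$, and let $\zeta$
	be a $2$-cycle of $P_W$ which bounds in $P_V$. Write
	$\zeta=\partial(c_1+\dots+c_m)$, where $c_j$ is a chain of $B_j$. By (b), a
	private triangle which occurs in $\partial c_j$ also occurs in $\zeta$, and
	hence lies in $B_j[U_j]$. By Lemma~\ref{lem:rigid} we have
	$c_j=\lambda_j\beta_j+c_j'$ with $c_j'$ a chain of $B_j[U_j]$. With
	$\lambda=\sum_j\lambda_j$, this gives
	$$ \zeta-\partial(c'_1+\dots+c'_m)=\lambda z. $$
	If $\lambda=0$, then $\zeta$ bounds in $P_W$. Otherwise $z$ is a chain of
	$P_W$, so $U_0=Y$ and $W$ contains a truth assignment. This assignment
	falsifies some clause $j$, and therefore $U_j=Y$. Thus $z=\partial\beta_j$
	bounds in $P_W$, and so does $\zeta$. Hence $L$ is $2$-tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
	Both problems are in coNP, since a vertex set for which injectivity fails
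	can be verified by computing ranks over the prime field.

	Let $d\geq3$. Blow up $C_\Phi$ with classes of size $d+1$ and take the
	$d$-skeleton. The result is a pure, connected, $d$-dimensional complex of
	polynomial size. By Lemma~\ref{lem:fibre}, for $k<d$ it is $k$-tight if and
	only if $C_\Phi$ is. By Lemma~\ref{lem:reduction}, it is $\F$-tight if and
	only if $\Phi$ is unsatisfiable.

	Lemma~\ref{lem:reduction} also proves the second statement for $k=2$. To
	pass from $k$ to $k+1$, take a complex $C$, and let $C'$ be the union of the
	full simplex on $V(C)$ and the cone over $C$ with a new apex $w$. For
	$W\subseteq V(C)$ we have $H_{k+1}(C'[W])=0$, and the Mayer--Vietoris
	sequence gives natural isomorphisms $H_{k+1}(C'[W+w])\cong H_k(C[W])$. So
	the $(k+2)$-skeleton of $C'$ is $(k+1)$-tight if and only if $C$ is
	$k$-tight.
\end{proof}

\begin{remark}
	Blowing up a pure $3$-dimensional complex with classes of size two gives a
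	pure $7$-dimensional complex in which each $6$-dimensional face lies in just
	one facet. So deciding $\F$-tightness is coNP-complete even for
	$7$-dimensional weak pseudomanifolds whose dual graph has no edges. The
	preprint version of \cite{BBDSS} states, as its Theorem 3, that
	$\F_2$-tightness of weak pseudomanifolds of fixed dimension is fixed
	parameter tractable in the treewidth of the dual graph. Unless
	$\mathrm{P}=\mathrm{NP}$, that statement requires a further hypothesis on how
	facets meet in faces of lower dimension.
\end{remark}

\end{document}
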